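\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bn}{{\mathbf n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hol}{Hol}

\begin{document}

\title[Polynomials with prescribed spectrum]{Failure of approximation by polynomials with prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weighted Bergman space on the unit disk in which the polynomials are dense, while the closure of the odd polynomials has infinite codimension in the odd functions. More generally, we determine which families of spectra can fail in this way simultaneously in a Hilbert holomorphic function space, and we realize every such family in a weighted Bergman space. We also find the optimal bounds for the norms of the monomials. In a non-extreme de Branges--Rovnyak space the odd polynomials are always dense in the odd functions, but we show that other spectra can fail under any growth restriction on the symbol $b/a$ short of boundedness.
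\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

Let $\DD$ be the open unit disk, $\TT$ the unit circle, and $\ZZ^+:=\{0,1,2,\dots\}$. By a \emph{Hilbert holomorphic function space} we mean a Hilbert space $H$ continuously included in $\hol(\DD)$. The \emph{spectrum} of $f=\sum_n\widehat f(n)z^n$ is the set of $n$ with $\widehat f(n)\ne0$, and $s_n(f)$ denotes the $n$-th Taylor partial sum of $f$. For $I\subset\ZZ^+$, let $\cP_I$ be the space of polynomials with spectrum in $I$, and let $H_I$ be the space of functions in $H$ with spectrum in $I$. We call $I$ \emph{defective} for $H$ if the polynomials form a dense subspace of $H$ and yet $\cP_I$ is not dense in $H_I$.

Mashreghi, Paris\'e and Ransford \cite{MPR22} discovered that the set of odd integers can be defective, as can any one infinite set with infinite complement. For the odd integers they obtained the bound $\|z^n\|_H\le1+\omega_n$ whenever $\sum_n1/\omega_n<\infty$. Their spaces are abstract copies of $\ell^2$, built from a biorthogonal system due to Johnson. Recently Ransford \cite{Ra26} found an example in a classical family: a de Branges--Rovnyak space with bounded monomials, for which a specially constructed sparse set is defective.

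Our main result shows that every set that can be defective, and every family of sets that can be defective together, is so in a weighted Bergman space. For a function $w\ge0$ on $\DD$, put
\[
\|f\|_w^2:=\int_\DD|f|^2w\,dA,\qquad A^2_w:=\{f\in\hol(\DD):\|f\|_w<\infty\},
\]
where $dA$ is normalized area measure. A strictly increasing sequence $\bn=(n_k)_{k\ge0}$ in $\ZZ^+$ determines \emph{blocks} $B_k:=[n_k,n_{k+1})\cap\ZZ$. We say that $I$ \emph{splits} $B_k$ if $B_k\cap I$ and $B_k\setminus I$ are both non-empty, and we write $\cS(\bn)$ for the family of sets that split all but finitely many blocks. For instance, if $n_k=2k$, then $\cS(\bn)$ contains both the set of odd integers and the set of even integers.

\begin{theorem}\label{T:Bergman}
For each sequence $\bn$, there is a strictly positive, integrable, $C^\infty$ weight $w$ on $\DD$ such that:
\begin{itemize}
\item the polynomials are dense in $A^2_w$;
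\item for every $I\in\cS(\bn)$, the closure of $\cP_I$ has infinite codimension in $(A^2_w)_I$.
\end{itemize}
Moreover, if $\omega_n>0$ and $\liminf_n\omega_n^{1/n}\ge1$, then we can arrange that $\|z^n\|_w\le\omega_n$ for all $n\ge0$.
\end{theorem}

The condition on $(\omega_n)$ is necessary in any Hilbert holomorphic function space, since evaluation at $r<1$ gives $r^n\le C_r\|z^n\|_H$. The families $\cS(\bn)$ cannot be improved upon either.

\begin{theorem}\label{T:converse}
Let $H$ be a Hilbert holomorphic function space containing the polynomials as a dense subspace. Then there is a sequence $\bn$ such that every defective set for $H$ belongs to $\cS(\bn)$.
\end{theorem}

\begin{corollary}\label{C:families}
For a family $\cF$ of subsets of $\ZZ^+$, the following are equivalent:
\begin{itemize}
\item all members of $\cF$ are defective for one Hilbert holomorphic function space;
\item all members of $\cF$ are defective for one weighted Bergman space;
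\item $\cF\subset\cS(\bn)$ for some $\bn$.
\end{itemize}
In particular, given countably many infinite sets with infinite complements, there is a weighted Bergman space for which all of them are defective, as is almost every subset of $\ZZ^+$ with respect to fair coin tossing.
\end{corollary}

\begin{proof}
The equivalence follows from the two theorems. For the last statement, choose $\bn$ so that $B_k$ has more than $k$ elements and is split by the first $k$ of the given sets. A random set fails to split $B_k$ with probability at most $2^{-k}$, so the Borel--Cantelli lemma applies.
\end{proof}

As in \cite{MPR22}, this rules out summability methods. If $f\in(A^2_w)_I$ lies outside the closure of $\cP_I$, then it lies outside the closed span of all its partial sums $s_n(f)$ and dilates $f(rz)$, $r<1$, because these are uniform limits of elements of $\cP_I$.

The spaces in \cite{MPR22} also satisfy the normalization
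\begin{equation}\label{E:normal}
|\widehat f(n)|\le\|f\|_H\qquad(f\in H,\ n\ge0),
\end{equation}
which forces $\|z^n\|_H\ge1$. The next theorem gives the exact bound on the monomials under this constraint.

\begin{theorem}\label{T:Hardy}
Let $I\subset\ZZ^+$ and let $\omega_n\ge0$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I$ is defective for some $H$ satisfying \eqref{E:normal} and $\|z^n\|_H\le1+\omega_n$ for all $n$;
\item $\sum_{n\in I}\omega_n=\infty$ and $\sum_{n\notin I}\omega_n=\infty$.
\end{enumerate}
When these hold, $H$ can be taken contractively contained in the Hardy space $H^2$. If, further, $(\omega_n)$ is non-increasing and $\epsilon>0$, then we can also arrange that the shifts $f\mapsto zf$ and $f\mapsto(f-f(0))/z$ act on $H$ with norm at most $1+\epsilon$.
\end{theorem}

Thus the odd integers are defective for a shift-invariant space inside $H^2$ with $\|z^n\|_H\le1+1/(n+1)$. The closest earlier result is due to Tselishchev \cite{Ts24}. Whenever $\sum_n\omega_n=\infty$, he constructs a non-strong M-basis $(x_n,y_n)$ of $\ell^2$ with $\|x_n\|\|y_n\|\le1+\omega_n$. The divergence is necessary by a theorem of Randrianantoanina, Wojciechowski and Zatitskii quoted in \cite[\S1.2]{Ts24}. Together with the method of \cite{MPR22}, this already gives the threshold for the existence of \emph{some} defective set. Theorem~\ref{T:Hardy} adds the criterion for a prescribed set, the inclusion in $H^2$, and the shift-invariance.

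Finally we consider de Branges--Rovnyak spaces $\cH(b)$. Let $b$ be a non-extreme point of the unit ball of $H^\infty$, let $a$ be the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on $\TT$, and put $\phi:=b/a$. The polynomials are then dense in $\cH(b)$. If $\phi$ is bounded, then $\cH(b)=H^2$ with an equivalent norm, so no set is defective. The example in \cite{Ra26} has $\phi\in H^2$. We close the gap between these two conditions, and show that no such example exists for the odd integers.

\begin{theorem}\label{T:deBR}
\begin{enumerate}[\rm(i)]
\item A union of residue classes modulo $d$ is not defective for any $\cH(b)$ with $b$ non-extreme.
\item Let $\Psi:(0,2]\to(0,\infty)$ be a decreasing function with $\Psi(t)\to\infty$ as $t\to0$. Then there is a non-extreme $b$, with real Taylor coefficients, such that $|\phi(\zeta)|\le\Psi(|1-\zeta|)$ a.e.\ on $\TT$ and $\cH(b)$ has a defective set.
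\end{enumerate}
\end{theorem}

Taking $\Psi(t)=\epsilon\log(3/t)$, we get $\phi\in H^p$ for all $p<\infty$. Since $\|z^n\|_{\cH(b)}^2\le1+\|\phi\|_{H^2}^2$, we recover the main theorem of \cite{Ra26}, by a different proof.

The four theorems are proved in \S\S\ref{S:Bergman}--\ref{S:deBR}. In \S\ref{S:variation} we show that, for odd and even functions, the weight in Theorem~\ref{T:Bergman} can be made continuous up to the boundary.

\section{Proof of Theorem~\ref{T:Bergman}}\label{S:Bergman}

Fix $\bn$, and let $\cS_K$ be the family of sets that split $B_k$ for all $k\ge K$. We write $M(f,r):=\max_{|z|\le r}|f(z)|$.

The first lemma provides a measure on an annulus that controls the polynomials in $\cP_I$ on the inner disk, but does not control arbitrary polynomials. Most of its mass sits at the vertices of several regular polygons, with one vertex removed from each. A missing Taylor coefficient lets us recover the value at a missing vertex.

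\begin{lemma}\label{L:measure}
Let $0<r<R<1$. There is a constant $C=C(r,R)\ge1$ with the following property. For all $K\ge0$ and $\epsilon>0$, there exist a polynomial $\chi$ and a positive measure $\mu$ of mass at most $1$, compactly supported in $\{r<|z|<R\}$, such that
\[
M(\chi-1,r)\le\epsilon,\qquad\|\chi\|_{L^2(\mu)}<\epsilon,
\]
and
\[
M(q,r)\le C\|q\|_{L^2(\mu)}\qquad(I\in\cS_K,\ q\in\cP_I).
\]
\end{lemma}

\begin{proof}
Fix $t,T$, depending only on $r,R$, with $r<t<T<R$. For $N$ large, the polynomial $P(z)=1-(z/t)^N$ satisfies
\begin{equation}\label{E:P}
M(1/P-1,r)<\epsilon\quad\text{and}\quad\min_{|z|=T}|P(z)|>2/\epsilon.
\end{equation}
Moving its zeros slightly, we obtain $P(z)=\prod_{j=1}^N(1-z/\lambda_j)$, still satisfying \eqref{E:P}, for which the moduli $t_j:=|\lambda_j|$ satisfy
\[
t\le t_1<\dots<t_N<t_{N+1}:=T.
\]
Let $\gamma<1$ be the largest of $r/t_1,\ t_1/t_2,\dots,t_N/t_{N+1}$. Let $\eta\in(0,1/4]$ be so small that $M(F-1,r)\le2\eta$ implies $M(F/P-1,r)\le\epsilon$.

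We choose integers $m_1<\dots<m_N$ inductively, writing
\[
\Pi_0:=1,\qquad\Pi_j(z):=\prod_{i\le j}\bigl(1-(z/\lambda_i)^{m_i}\bigr),\qquad\kappa_{j,n}(z):=\frac{\Pi_{j-1}(z)}{z^{n+1}}.
\]
Suppose that $\Pi_{j-1}$ is defined. Since $\Pi_{j-1}(\lambda_j)\ne0$, there is a block $B^{(j)}=B_k$, with $k\ge K$, so far out that
\begin{equation}\label{E:kappa}
|\kappa_{j,n}(z)|\le\frac{|\kappa_{j,n}(\lambda_j)|}{2N}\qquad(n\in B^{(j)},\ t_{j+1}\le|z|\le T).
\end{equation}
Take $m_j$ larger than the earlier $m_i$ and than $\max B^{(j)}$, and such that $\gamma^{m_j}\le\eta/N$.

Put $\Pi:=\Pi_N$. Its zeros are simple. Let $\Lambda$ be the set of all of them, let $\Lambda_j$ consist of the $m_j$ zeros of modulus $t_j$, and let $Z:=\Lambda\setminus\{\lambda_1,\dots,\lambda_N\}$. If $\sum_i|x_i|\le\eta$, then $\prod_i(1-x_i)$ lies within $2\eta$ of $1$ and has modulus in $[3/4,4/3]$. We apply this after taking out the factor $(z/\lambda_i)^{m_i}$, of modulus at least $4$, from each term with $|z|\ge t_{i+1}$. This gives $M(\Pi-1,r)\le2\eta$, as well as $|\Pi|\ge1$ on $|z|=T$, and
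\begin{equation}\label{E:flat}
\max_{|z|=t_{j+1}}|\Pi_j(z)|\le2\min_{|z|=t_{j+1}}|\Pi_j(z)|\qquad(0\le j\le N).
\end{equation}
It also gives $|\Pi'(\lambda)|\ge\frac34\,4^{j-1}m_j$ for $\lambda\in\Lambda_j$, whence
\begin{equation}\label{E:mass}
\sum_{\lambda\in\Lambda}\frac1{|\Pi'(\lambda)|}\le2.
\end{equation}

Let $\sigma$ be normalized arc length on $|z|=T$, put $\tau:=1/\min_{|z|=T}|\Pi(z)|$, and define
\[
\chi:=\frac{\Pi}{P},\qquad
\mu:=\frac13\Bigl(\sum_{\lambda\in Z}\frac{\delta_\lambda}{|\Pi'(\lambda)|}+\tau^2\sigma\Bigr).
\]
Then $\mu$ has mass at most $1$, and $\chi$ is a polynomial with $M(\chi-1,r)\le\epsilon$. Also $\chi=0$ on $Z$, and $\tau|\chi|<\epsilon$ on $|z|=T$ by \eqref{E:P} and \eqref{E:flat}. Hence $\|\chi\|_{L^2(\mu)}<\epsilon$.

Now let $I\in\cS_K$ and $q\in\cP_I$. Put $a_\lambda:=q(\lambda)/\Pi'(\lambda)$ and
\[
U:=\sum_{\lambda\in Z}|a_\lambda|,\qquad V:=\sum_{j=1}^N|a_{\lambda_j}|,\qquad E:=\tau\|q\|_{L^2(\sigma)}.
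\]
Fix $j$ and pick $n\in B^{(j)}\setminus I$. Since $\Pi_{j-1}/\Pi=1+O(z^{m_j})$ and $m_j>n$, the residue of $q\kappa_{j,n}/\Pi$ at $0$ is $\widehat q(n)=0$. Therefore
\[
\sum_{\lambda\in\Lambda}a_\lambda\kappa_{j,n}(\lambda)=\frac1{2\pi i}\int_{|\zeta|=T}\frac{q(\zeta)\kappa_{j,n}(\zeta)}{\Pi(\zeta)}\,d\zeta.
\]
The function $\kappa_{j,n}$ vanishes on $\Lambda_i$ for $i<j$. On $\Lambda_j$ its modulus is at most $2|\kappa_{j,n}(\lambda_j)|$, by \eqref{E:flat}. On the remaining zeros and on the contour, \eqref{E:kappa} applies. Thus
\[
|a_{\lambda_j}|\le2\sum_{\lambda\in Z\cap\Lambda_j}|a_\lambda|+\frac{U+V+E}{2N}.
\]
Summing over $j$ and rearranging, we get $V\le5U+E$.

For $|z|\le r$, the residue theorem also gives
\[
\frac{q(z)}{\Pi(z)}=\sum_{\lambda\in\Lambda}\frac{a_\lambda}{z-\lambda}+\frac1{2\pi i}\int_{|\zeta|=T}\frac{q(\zeta)}{\Pi(\zeta)(\zeta-z)}\,d\zeta.
\]
Consequently
\[
M(q,r)\le\frac{2(U+V+E)}{t-r}\le\frac{12(U+E)}{t-r}\le\frac{36}{t-r}\|q\|_{L^2(\mu)},
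\]
where the last step uses \eqref{E:mass} and the Cauchy--Schwarz inequality.
\end{proof}

Next we perturb $\mu$ so that elements of $\cP_I$ can be made small on its support, at the price of being very large elsewhere.

\begin{lemma}\label{L:weight}
Let $r,R,C,K,\epsilon,\chi$ be as in Lemma~\ref{L:measure}, and let $\delta>0$. Then there exist $X\ge1$ and a $C^\infty$ function $v\ge0$, compactly supported in $\{r<|z|<R\}$, such that:
\begin{enumerate}[\rm(a)]
\item $\int v\,dA\le1$ and $\|\chi\|_v\le\epsilon$;
\item $M(q,r)\le C\|q\|_v+\delta M(q,R)$ for all $I\in\cS_K$ and $q\in\cP_I$;
\item for all $I\in\cS_K$ and $p\in\cP_I$, there is $\widetilde p\in\cP_I$ with
\[
M(\widetilde p-p,r)\le\delta M(p,1),\quad
\max_{\supp v}|\widetilde p|\le\delta M(p,1),\quad
M(\widetilde p,1)\le XM(p,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega\subset\{r<|z|<R\}$ be a compact annulus containing $\supp\mu$ in its interior. The functions $|q|^2$ with $M(q,R)\le1$ form a relatively compact subset of $C(\Omega)$. So, among the positive measures on $\Omega$ of mass at most $1$, there is a weak*-open neighborhood $\mathcal N$ of $\mu$ whose members all satisfy (a) and (b) when used in place of $v\,dA$. Choose $\nu\in\mathcal N$ supported on finitely many interior points $\zeta_1,\dots,\zeta_L$ of $\Omega$, with $|\zeta_1|<\dots<|\zeta_L|$. Put $\zeta_0:=r$.

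Starting from $D_0:=1$, choose successively $k_l\ge K$ and $D_l$, for $1\le l\le L$, so that
\[
D_{l-1}|\zeta_{l-1}/\zeta_l|^{n_{k_l}}\le\frac{\delta}{2L},\qquad D_l=D_{l-1}\bigl(1+r^{-n_{k_l+1}}\bigr).
\]
Put $X:=D_L$. Given $I\in\cS_K$ and $p\in\cP_I$ with $M(p,1)=1$, pick $e_l\in I\cap B_{k_l}$ and define
\[
p_0:=p,\qquad p_l(z):=p_{l-1}(z)-p_{l-1}(\zeta_l)(z/\zeta_l)^{e_l}.
\]
Then $p_l\in\cP_I$, $p_l(\zeta_l)=0$, $M(p_l,1)\le D_l$ and $M(p_l-p_{l-1},|\zeta_{l-1}|)\le\delta/(2L)$. Hence $\widetilde p:=p_L$ satisfies $M(\widetilde p-p,r)\le\delta/2$ and $|\widetilde p(\zeta_l)|\le\delta/2$ for all $l$. Since $M(\widetilde p,1)\le X$, Cauchy's estimate shows that $|\widetilde p|\le\delta$ on a neighborhood of $\{\zeta_1,\dots,\zeta_L\}$ that does not depend on $I$ or $p$. Take for $v\,dA$ a mollification of $\nu$ that is supported in this neighborhood and belongs to $\mathcal N$.
\end{proof}

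\begin{proof}[Proof of Theorem~\ref{T:Bergman}]
Fix radii $0<\rho_0<\rho_1<\cdots$ tending to $1$, and put
\[
C_k:=C(\rho_k,\rho_{k+1}),\qquad\theta_k:=2^{-k-1}\inf_{n\ge0}\omega_n\rho_{k+1}^{-n}>0.
\]
The weight will have the form
\begin{equation}\label{E:w}
w:=\sum_{k\ge0}(\beta_k+c_k^2v_k),
\end{equation}
with constants $c_k>0$. We write $\alpha_k:=2^{-k}c_k/C_k$. Start with $c_0:=\min\{1,\theta_0\}$ and $X_0:=1$. At stage $k$ we know $c_j,X_j$ for $j\le k$ and $\beta_j,v_j$ for $j<k$, and we make the following choices, in order.

\begin{enumerate}[(1)]
\item Choose a radial function $\beta_k\in C^\infty(\CC)$, positive on $|z|<\rho_k$ and zero elsewhere, with $\|\beta_k\|_{C^k}\le2^{-k}$ and $\int\beta_k\,dA\le c_k^2/X_k^2$. Put $w_k:=\sum_{j\le k}\beta_j+\sum_{j<k}c_j^2v_j$.

\item Choose $N_k\ge k$, and then $Y_k\ge1$, so that for all $g\in\hol(\DD)$,
\[
\|s_{N_k}(g)\|_{w_k}\le2\|g\|_{w_k},\qquad M(s_{N_k}(g),1)\le Y_k\|g\|_{w_k}.
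\]
This is possible for the following reasons. The maps $s_N$ are contractive for radial weights. The $v_j$ with $j<k$ are supported in a compact subset of $\{|z|<\rho_k\}$, on which $|s_N(g)-g|\le o(1)\|g\|_{\beta_k}$ as $N\to\infty$, uniformly in $g$. Lastly, each Taylor coefficient is bounded by a multiple of $\|g\|_{\beta_k}$.

\item Apply Lemma~\ref{L:measure} with $(r,R,K,\epsilon)=(\rho_k,\rho_{k+1},k,2^{-k}/Y_k)$, to obtain $\chi_k$.

\item Choose $c_{k+1}\le\min\{c_k/2,\theta_{k+1}\}$ so small that $\alpha_{k+1}\le\alpha_k$ and $c_{k+1}Y_kM(\chi_k,1)\le1$.

\item Apply Lemma~\ref{L:weight} to the data of step (3), with $\delta=2^{-k}\alpha_{k+1}/X_k$, to obtain $v_k$ and $X$. Put $X_{k+1}:=XX_k$.
\end{enumerate}

The weight \eqref{E:w} is strictly positive and $C^\infty$ on $\DD$. Its $k$-th term has integral at most $2c_k^2$ and is supported in $|z|\le\rho_{k+1}$. Hence $w$ is integrable and
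\[
\|z^n\|_w^2\le\sum_{k\ge0}2\theta_k^2\rho_{k+1}^{2n}\le\omega_n^2\qquad(n\ge0).
\]

To prove that the polynomials are dense, let $g\in A^2_w$ and put $g_k:=\chi_ks_{N_k}(g)$. These polynomials tend to $g$ pointwise. Splitting $w$ into $w_k$, $c_k^2v_k$ and the remaining terms, we find that
\[
\|g_k\|_w^2\le\Bigl(16+Y_k^2\|\chi_k\|_{v_k}^2+Y_k^2M(\chi_k,1)^2\sum_{j>k}2c_j^2\Bigr)\|g\|_w^2\le20\|g\|_w^2.
\]
So $g_k\to g$ weakly, and $g$ lies in the norm closure of the polynomials.

Now let $I\in\cS(\bn)$, and let $k$ be large enough that $I\in\cS_k$. For $q\in\cP_I$ and $j\ge k$, Lemma~\ref{L:weight}(b) gives
\[
\alpha_jM(q,\rho_j)\le2^{-j}c_j\|q\|_{v_j}+\alpha_{j+1}M(q,\rho_{j+1}).
\]
As $q$ is bounded and $\alpha_j\to0$, it follows that
\begin{equation}\label{E:tail}
\alpha_kM(q,\rho_k)\le\sum_{j\ge k}2^{-j}c_j\|q\|_{v_j}.
\end{equation}
Both sides are continuous seminorms on $A^2_w$, so \eqref{E:tail} holds for all $q$ in the closure of $\cP_I$.

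We construct functions that violate \eqref{E:tail}. Given $e\in I$, put $p_k:=z^e$ and, for $j\ge k$, let $p_{j+1}:=\widetilde{p_j}$ be the polynomial supplied by Lemma~\ref{L:weight}(c) at stage $j$. Then
\[
M(p_j,1)\le X_j,\qquad M(p_{j+1}-p_j,\rho_j)\le2^{-j}\alpha_j,\qquad\max_{\supp v_j}|p_{j+1}|\le2^{-j}\alpha_j.
\]
So $(p_j)$ converges in $\hol(\DD)$ to a function $f_e$ with spectrum in $I$, and
\[
M(f_e-p_j,\rho_j)\le2^{1-j}\alpha_j,\qquad\max_{\supp v_j}|f_e|\le2^{1-j}\alpha_j\qquad(j\ge k).
\]
In particular $|f_e|\le3X_j$ on $\supp\beta_j$ and $|f_e|\le2$ on $\supp v_j$. For $j\ge k$, the $j$-th term of \eqref{E:w} therefore contributes at most $13c_j^2$ to $\|f_e\|_w^2$, and so $f_e\in(A^2_w)_I$. Furthermore,
\begin{equation}\label{E:fe}
M(f_e-z^e,\rho_k)\le2^{1-k},\qquad\sum_{j\ge k}2^{-j}c_j\|f_e\|_{v_j}\le2^{2-k}\alpha_k.
\end{equation}

Let $F$ be any non-empty finite subset of $I$. There is $m>0$ such that $M(\sum_{e\in F}\xi_ez^e,\rho_0)\ge m$ whenever $\sum_e|\xi_e|=1$. Carry out the construction above with $k$ so large that $2^{3-k}<m$. By \eqref{E:fe}, every such combination $\sum_e\xi_ef_e$ violates \eqref{E:tail}. Thus the $f_e$, $e\in F$, are linearly independent modulo the closure of $\cP_I$. Since $I$ is infinite, the codimension is infinite.
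\end{proof}

\section{Proof of Theorem~\ref{T:converse}}\label{S:converse}

We use a blocking argument of a kind familiar from the theory of M-bases (compare \cite[Chapter~1]{HMVZ08}).

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Let $Q_m$ and $R_m$ be the orthogonal projections of $H$ onto, respectively, the polynomials of degree less than $m$ and the functions vanishing to order at least $m$ at $0$. Then $Q_m\to1$ and $R_m\to0$ strongly. Put $n_0:=1$. Given $n_k$, the operator $S_k:=s_{n_k-1}$ is bounded and of finite rank, so we can choose $n_{k+1}>n_k$ such that
\[
\|S_k(1-Q_{n_{k+1}})\|\le1\quad\text{and}\quad\|R_{n_{k+1}}p\|\le\tfrac12\|p\|\quad(\deg p<n_k).
\]

Let $f\in H_I$, and suppose that $I$ does not split $B_k$. We claim that there is $p_k\in\cP_I$ with $S_kp_k=S_kf$ and $\|p_k\|\le2\|f\|$. If $B_k\subset I$, take
\[
p_k:=Q_{n_{k+1}}f+S_k(1-Q_{n_{k+1}})f.
\]
If $B_k\cap I=\emptyset$, take $p_k:=S_kf$. In this case $f-p_k$ is in the range of $R_{n_{k+1}}$, so $\|f\|\ge\|(1-R_{n_{k+1}})p_k\|\ge\frac12\|p_k\|$. This proves the claim.

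If $I\notin\cS(\bn)$, then the claim applies for infinitely many $k$. The resulting $p_k$ are bounded and converge to $f$ coefficientwise, hence weakly. So $I$ is not defective.
\end{proof}

\section{Proof of Theorem~\ref{T:Hardy}}\label{S:Hardy}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Put $x_n:=z^n$, and let $y_n\in H$ represent the functional $f\mapsto\widehat f(n)$. These sequences are biorthogonal, each spans a dense subspace of $H$, and
\[
\|x_n-y_n\|^2=\|x_n\|^2+\|y_n\|^2-2\le2\omega_n+\omega_n^2.
\]
Since $I$ is defective, there is $g\ne0$ with $g\perp x_n$ for $n\in I$ and $g\perp y_n$ for $n\notin I$.

Suppose that $\sum_{n\in I}\omega_n<\infty$. Then $D^2:=\sum_{n\in I}\|x_n-y_n\|^2<\infty$. Each finite sum $p=\sum_{n\in I}c_nx_n$ satisfies
\[
\|p\|^2=\|c\|_{\ell^2}^2+\Bigl\langle p,\sum_{n\in I}c_n(x_n-y_n)\Bigr\rangle\le\|c\|_{\ell^2}^2+D\|c\|_{\ell^2}\|p\|,
\]
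whence $\|p\|\le(1+D)\|c\|_{\ell^2}$. The numbers $\langle g,y_n\rangle=\langle g,y_n-x_n\rangle$, $n\in I$, are square summable, so $\sum_{n\in I}\langle g,y_n\rangle x_n$ converges in $H$. Its sum has the same inner product as $g$ with every $y_n$, and so equals $g$. Hence $g\perp g$, a contradiction. Exchanging $(x_n)$ with $(y_n)$, and $I$ with its complement, we likewise exclude $\sum_{n\notin I}\omega_n<\infty$.
\end{proof}

For the converse we use a telescoping chain, like the one in Johnson's example \cite[Proposition~1.34]{HMVZ08}. We spread each link over many frequencies to keep the monomials small, and add damped translates of the links to make the shifts bounded.

\begin{proof}[Proof of the remaining assertions]
Assume (ii). Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(\TT)$. Fix $\epsilon>0$ and put $\theta:=(1+\epsilon)^{-2}$. If $(\omega_n)$ is non-increasing, choose positive integers $J_0\le J_1\le\cdots$ such that
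\begin{equation}\label{E:J}
6\sum_{k\ge0}16^k\theta^{J_k}\le\theta^{-1}-1.
\end{equation}
Otherwise put $J_k:=0$ for all $k$. In both cases $\sum_m\omega_{m+J_k}$ diverges over $I$ and over its complement, since $\sum_m(\omega_m-\omega_{m+J})\le J\omega_0$ for a non-increasing sequence.

We can therefore choose finite sets $E_k\subset I$ and $E_k'\subset\ZZ^+\setminus I$, each lying in a single residue class modulo $2J_k+1$, over each of which $\sum_m\omega_{m+J_k}\ge16^k$. We place them so far apart that the enlarged sets $E_k+[-J_k,J_k]$ and $E_k'+[-J_k,J_k]$ lie in $[0,\infty)$, each entirely to the left of the next, in the order $E_0,E_0',E_1,E_1',\dots$.

Let $u_k$ be the polynomial $\sum_{m\in E_k}\omega_{m+J_k}^{1/2}z^m$ normalized in $H^2$, and define $u_k'$ likewise from $E_k'$. Then $z^ju_k$ and $z^ju_k'$, for $k\ge0$ and $|j|\le J_k$, are polynomials with pairwise disjoint spectra. The $n$-th coefficient of each of them has square at most $16^{-k}\omega_n$. Put $h_k:=u_k-2u_{k+1}-u_k'$, and let $H$ consist of those $g\in H^2$ for which
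\begin{equation}\label{E:norm}
\|g\|_H^2:=\|g\|_2^2+\sum_{k\ge0}\sum_{|j|\le J_k}16^k\theta^{|j|}|\langle g,z^jh_k\rangle|^2<\infty.
\end{equation}
This is a Hilbert space contractively contained in $H^2$, so \eqref{E:normal} holds. For $g=z^n$, at most two terms of the double sum are non-zero, and each is at most $\omega_n$. Hence $\|z^n\|_H\le1+\omega_n$.

Given $g\in H$, put $N_k:=\max E_k+J_k$ and
\[
p_k:=s_{N_k}(g)+\sum_{|j|\le J_k}\langle g,z^ju_k\rangle z^ju_k'.
\]
By Bessel's inequality, $p_k\to g$ in $H^2$. For $|j|\le J_i$, the number $\langle p_k,z^jh_i\rangle$ equals $\langle g,z^jh_i\rangle$ if $i<k$, and equals $0$ if $i\ge k$. So $p_k\to g$ in $H$, and the polynomials are dense.

The functional
\[
\Phi(g):=\langle g,u_0\rangle-\sum_{k\ge0}2^k\langle g,h_k\rangle
\]
is bounded on $H$. It vanishes on $\cP_I$, because there $\langle g,u_k'\rangle=0$ and the sum telescopes. On the other hand, $f:=\sum_k2^{-k}u_k$ is orthogonal to every $z^jh_k$ occurring in \eqref{E:norm}. Thus $f\in H_I$ and $\Phi(f)=1$, so $I$ is defective.

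Finally, suppose that \eqref{E:J} holds, and let $\widetilde g$ be $zg$ or $(g-g(0))/z$. Then $\|\widetilde g\|_2\le\|g\|_2$ and $\langle\widetilde g,z^jh_k\rangle=\langle g,z^{j\mp1}h_k\rangle$. Changing $j$ by $1$ changes the weight in \eqref{E:norm} by a factor of at most $\theta^{-1}$. For each $k$, just one index $j\mp1$ falls outside $[-J_k,J_k]$, and since $\|h_k\|_2^2=6$, its contribution is at most $6\cdot16^k\theta^{J_k}\|g\|_2^2$. By \eqref{E:J}, we conclude that $\|\widetilde g\|_H^2\le\theta^{-1}\|g\|_H^2$.
\end{proof}

\section{Proof of Theorem~\ref{T:deBR}}\label{S:deBR}

Let $P_+$ be the orthogonal projection of $L^2(\TT)$ onto $H^2$, and let $T_\psi f:=P_+(\psi f)$. We use the following facts from \cite[Chapter~IV]{Sa94}. For non-extreme $b$, the polynomials are dense in $\cH(b)$. A function $f\in H^2$ belongs to $\cH(b)$ if and only if $T_{\overline b}f=T_{\overline a}f^+$ for some $f^+\in H^2$. This $f^+$ is unique, and
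\[
\|f\|_{\cH(b)}^2=\|f\|_2^2+\|f^+\|_2^2.
\]
Comparing Taylor coefficients in $b=a\phi$, we see that
\begin{equation}\label{E:plus}
(z^n)^+=\sum_{j=0}^n\overline{\widehat\phi(n-j)}\,z^j.
\end{equation}
We also use Smirnov's theorem that $N^+\cap L^p(\TT)=H^p$, where $N^+$ is the Smirnov class \cite[\S2.5]{Du70}.

Part (i) is a symmetrized form of the Toeplitz approximation argument of \cite{EFKMR16}.

\begin{proof}[Proof of Theorem~\ref{T:deBR}\,{\rm(i)}]
Let $I$ be a union of residue classes modulo $d$. Let $\psi_m$ be the outer function with $\psi_m(0)>0$ and
\[
|\psi_m(\zeta)|=\prod_{\eta^d=1}\min\{1,m|a(\eta\zeta)|\}\qquad(\zeta\in\TT).
\]
It is a function of $z^d$, so $T_{\overline\psi_m}$ maps $\cP_I$ into itself. Since $\psi_m\phi\in H^\infty$, we have $(T_{\overline\psi_m}g)^+=T_{\overline{\psi_m\phi}}\,g$ for all $g\in H^2$, and so $T_{\overline\psi_m}:H^2\to\cH(b)$ is bounded. Hence, for $f\in\cH(b)_I$, the function $T_{\overline\psi_m}f=\lim_nT_{\overline\psi_m}s_n(f)$ lies in the closure of $\cP_I$ in $\cH(b)$.

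As $|\psi_m|\le1$ and $\psi_m(0)\to1$, the operators $T_{\overline\psi_m}$ tend strongly to the identity on $H^2$. Since $(T_{\overline\psi_m}f)^+=T_{\overline\psi_m}f^+$, it follows that $T_{\overline\psi_m}f\to f$ in $\cH(b)$.
\end{proof}

For part (ii), we construct functions $r$ and $f$ with disjoint spectra such that $r\overline f$ is, modulo $zN^+$, an integrable function of mean $1$. The symbol $\phi$ will be a factor of $r$.

\begin{proof}[Proof of Theorem~\ref{T:deBR}\,{\rm(ii)}]
Let $1=d_0<d_1<\cdots$ be powers of $2$, whose growth will be specified below, and put
\[
A_m(z):=d_m^{-1/2}(1+z+\dots+z^{d_m-1}).
\]
With $N:=d_{m+1}/d_m$, let $P_m,Q_m$ be the normalized Rudin--Shapiro polynomials of degree $N-1$ \cite{Ru59}. All their coefficients are $\pm N^{-1/2}$, and $|P_m|^2+|Q_m|^2=2$ on $\TT$. For $4m\le k\le4m+3$, let $U_k$ run through the four polynomials $\pm A_m(z)P_m(z^{d_m})$ and $\pm A_m(z)Q_m(z^{d_m})$, and put
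\[
R_k:=\tfrac12(U_k+A_{m+1}),\qquad G_k:=\tfrac12(U_k-A_{m+1}).
\]
The coefficients of $U_k$ agree with those of $A_{m+1}$ up to sign. So $R_k$ and $G_k$ have disjoint spectra, and their $L^2$-norms are at most $1$. On $\TT$ we have
\begin{equation}\label{E:telescope}
\sum_{k=4m}^{4m+3}R_k\overline{G_k}=|A_m|^2-|A_{m+1}|^2.
\end{equation}
From $|A_m(\zeta)|\le\min\{d_m^{1/2},2d_m^{-1/2}/|1-\zeta|\}$ we also obtain
\begin{equation}\label{E:Rk}
|R_k(\zeta)|\le\frac{3d_m^{-1/2}}{|1-\zeta|},\qquad\|R_k\|_1\le Cd_m^{-1/4}\qquad(4m\le k\le4m+3),
\end{equation}
with $C$ an absolute constant.

Choose integers $0=l_0<l_1<\cdots$ with $l_{k+1}-l_k>\deg U_k$, and define
\[
r_k:=2^{k^2}z^{l_k}R_k,\qquad f_k:=2^{-k^2}z^{l_k}G_k,\qquad r:=\sum_kr_k,\qquad f:=\sum_kf_k.
\]
Clearly $\sum_k\|f_k\|_2<\infty$. By \eqref{E:Rk}, if $(d_m)$ grows fast enough, then $\sum_k\|r_k\|_1<\infty$. Thus $f\in H^2$ and $r\in H^1$. Let $I$ be the spectrum of $f$. Then $\widehat r(n)=0$ for all $n\in I$.

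The double series $r\overline f=\sum_{k,j}r_k\overline{f_j}$ converges absolutely a.e.\ on $\TT$. By \eqref{E:telescope}, its diagonal terms add up to $1-\lim_m|A_m|^2=1$ a.e. Therefore
\begin{equation}\label{E:split}
r\overline f=F+W,\qquad\text{where }F:=1+\sum_{j>k}r_k\overline{f_j},\quad W:=\sum_{j<k}r_k\overline{f_j}.
\end{equation}
The series in $F$ converges in $L^1$, because $\sum_{j>k}2^{k^2-j^2}<\infty$, and each of its terms has mean zero. So $F\in L^1$ and $F$ has mean $1$. The terms of $W$ are polynomials in $z$ vanishing at $0$, and the partial sums are dominated by $(\sum_k|r_k|)(\sum_j|f_j|)\in L^{2/3}$. So $W\in zH^{2/3}\subset zN^+$.

Let $h\in H^2$ be the outer function with $h(0)>0$ and
\[
|h|=1+|F|^{1/2}+\sum_k2^{-k}|R_k|\quad\text{on }\TT,
\]
and put $\phi:=r/h\in H^1$. By \eqref{E:Rk},
\[
|\phi(\zeta)|\le\sum_k2^{k^2}\min\{2^k,|R_k(\zeta)|\}\le\sum_mM_m\min\Bigl\{1,\frac{d_m^{-1/2}}{|1-\zeta|}\Bigr\},
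\]
where the constants $M_m$ do not depend on the sequence $(d_m)$. Treating $t\le d^{-1/4}$ and $t>d^{-1/4}$ separately, we see that
\[
\sup_{0<t\le2}\frac{\min\{1,d^{-1/2}/t\}}{\Psi(t)}\to0\qquad(d\to\infty).
\]
So, if $(d_m)$ grows fast enough, then $|\phi(\zeta)|\le C'\Psi(|1-\zeta|)$ for some constant $C'$. Multiplying $h$ by $C'$, we may assume that $C'=1$.

Let $a$ be the outer function with $a(0)>0$ and $|a|^2=1/(1+|\phi|^2)$, and put $b:=a\phi$. Then $b$ is non-extreme and $|a|^2+|b|^2=1$. The polynomials $r_k,f_k$ have real coefficients, so $|h|$ is invariant under $\zeta\mapsto\overline\zeta$, and it follows that $h,\phi,a,b$ have real coefficients.

We have $F/h\in L^2$. Put $g:=P_+(\overline{F/h})$. By \eqref{E:split},
\[
b\overline f-a\overline g=a\bigl(F/h-\overline g\bigr)+aW/h\in zN^+\cap L^2=zH^2.
\]
Hence $T_{\overline b}f=T_{\overline a}g$, which means that $f\in\cH(b)$ and $f^+=g$. The functional $\Phi(u):=\langle u^+,h\rangle_{H^2}$ is bounded on $\cH(b)$, and $\Phi(f)$ is the mean of $\overline F$, namely $1$. On the other hand, \eqref{E:plus} gives $\Phi(z^n)=\overline{\widehat r(n)}=0$ for all $n\in I$. So $f$ is not in the closure of $\cP_I$, and $I$ is defective.
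\end{proof}

\section{A variation and a question}\label{S:variation}

The construction in \S\ref{S:Bergman} gives no pointwise bound on the weight. For odd and even functions, symmetry and Runge's theorem can replace the two lemmas, and we then get a bounded weight.

\begin{theorem}\label{T:bounded}
If the second conclusion of Theorem~\ref{T:Bergman} is required only for the odd integers and the even integers, then $w$ can in addition be chosen continuous on $\overline\DD$ and zero on $\TT$.
\end{theorem}

\begin{proof}
It suffices to obtain $C$, $\chi$ and $v$ as in Lemma~\ref{L:weight}, for these two sets, with the extra property $v\le1$. The series \eqref{E:w} then converges uniformly, and its terms have compact support in $\DD$.

Fix $r<t<T<R$, and let $\Omega:=\{t\le|z|\le T,\ \operatorname{Re}z\ge0\}$. If $q$ is odd or even, then $\int_\Omega|q|^2\,dA$ is half the integral over the full annulus. Hence $M(q,r)^2\le C^2\int_\Omega|q|^2\,dA$ for some $C=C(r,R)\ge1$. By Runge's theorem, there is a polynomial $\chi$ with $M(\chi-1,r)\le\epsilon$ and $|\chi|\le\epsilon$ on $\Omega$.

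Given $\delta>0$, choose a smooth $v$ with $0\le v\le1$, compactly supported in the interior of $\Omega$, such that $\int_\Omega(1-v)\,dA\le(\delta/C)^2$. Then (a) and (b) hold. For some $\eta>0$, the support of $v$ lies in $\Omega':=\{t\le|z|\le T,\ |\operatorname{Re}z|\ge\eta\}$. The set $\Omega'\cup\{|z|\le r\}$ is symmetric and has connected complement. Runge's theorem, followed by taking the even part, gives an even polynomial $\psi$ with $M(\psi-1,r)\le\delta$ and $|\psi|\le\delta$ on $\Omega'$. Then (c) holds with $\widetilde p:=\psi p$.
\end{proof}

Corollary~\ref{C:families} settles which sets can be defective for weighted Bergman spaces. Theorem~\ref{T:deBR}\,(i) shows that the answer for de Branges--Rovnyak spaces is different, and we have not determined it. Which sets are defective for some $\cH(b)$?

\end{document}
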